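\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\II}{\mathcal I}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\eps}{\varepsilon}

\title{The union bound determines time-robust minimax rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the rates of convergence that can be attained when the sample size is not known in advance. Consider any dominated i.i.d.\ model and any metric loss with totally bounded balls. We show that the minimax probability of ever crossing a regular boundary is equivalent to a series of fixed-sample-size Bayes error probabilities, maximized over a single prior. The equivalence is nonasymptotic and changes the boundary by a factor of only $1+\eps$. A union bound over sample sizes is therefore optimal in every such problem. The proof rests on an energy inequality for stopping times averaged over all orderings of the data. The same inequality shows that in every exponential family the Kolmogorov--Erd\H{o}s integral test governs all estimators, at almost every parameter. As an application we find the exact asymptotic time-robust minimax risk for a H\"older function at a point and for a quadratic functional.
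\end{abstract}

\section{Introduction}

Minimax theory usually compares estimators at a sample size that is chosen beforehand. \citet{KG} proposed to let Nature choose the sample size as well, either by a stopping time (the \emph{weak adversary}) or after seeing the whole data sequence (the \emph{strong adversary}). They bounded the resulting loss of rate by a logarithmic factor. For squared error in the Gaussian location family they showed that the factor is $\log\log n$, and they conjectured the same for all exponential families. Their main open problem was to decide in general when the time-robust and standard rates differ, and by how much. We answer this question for i.i.d.\ models with a metric loss.

\smallskip
\noindent{\bf Motivation.}
There is one generic way to build a time-robust estimator, or equivalently a confidence sequence of prescribed radius. One recomputes a fixed-sample estimator along a sparse grid of sample sizes and adds up the error probabilities. Union bounds over such grids go back to \citet{DR}, and are known as stitching \citep{Howard}. They look wasteful, because errors at different sample sizes are strongly dependent. Moreover, an estimator that has crossed its boundary once may stay wrong forever at no extra cost. Its individual error probabilities need not be summable, or even tend to zero. So it is not clear that fixed-sample quantities determine what can be done uniformly in time.

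The known lower bounds are based on particular families of tests. \citet{Farrell} proved an iterated logarithm bound for sequential tests in one-parameter exponential families. \citet{DH} proved the lower bound $\sqrt{n^{-1}\log\log n}$, up to a constant, for exponential families and for differentiable functionals. This confirms the conjecture above at the level of rates. Their proof adds up the errors of binary tests along a Cantor set of parameters, and is the closest precursor of our work. A minimax form of the law of the iterated logarithm for statistical estimates goes back to \citet{Kor}, and we claim no novelty for the leading constant in regular parametric models. Sharp iterated logarithm constants were recently obtained for tests of a bounded mean \citep{Orabona} and for e-processes in a Gaussian model \citep{Corenflos}. We know of no earlier condition that is necessary and sufficient in a general model.

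\smallskip
\noindent{\bf Results.}
Let $e_W(n,t)$ be the smallest probability, under the prior $W$, that an estimator based on $n$ observations has error larger than $t$. For a polynomially decreasing boundary $r$, Theorem~\ref{thm:main} shows that the minimax probability of ever having error larger than $r(n)$ is governed by
\[
\sup_W\ \sum_n\frac1n\,e_W\bigl(n,r(n)\bigr).
\]
No stopping time appears here, and each term is an ordinary Bayes problem. The theorem needs no smoothness, convexity or finite dimension. Theorem~\ref{thm:risk} turns it into a necessary and sufficient condition for a rate to be attainable against either adversary, together with bounds on the limiting constant.

The main idea is to run a given sequential estimator on all $n!$ orderings of the sample. Let $U_n$ be the fraction of orderings on which it has already failed. We prove that
\begin{equation}\label{eq:intro}
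\sum_{n\ge1}\frac{\Var U_n}{n+1}\le2\,\PP(\text{the estimator ever fails}).
\end{equation}
Hence a vote among the orderings has summable error probabilities, even if the original estimator does not.

A stronger form of \eqref{eq:intro} gives Theorem~\ref{thm:test}. In a $k$-dimensional exponential family, the boundary $\varphi(n)/\sqrt n$ in the information metric is attainable exactly when $\sum_n n^{-1}\varphi(n)^ke^{-\varphi(n)^2/2}$ converges. If the series diverges, then every estimator crosses the boundary infinitely often, almost surely, at almost every parameter. Finally, Theorem~\ref{thm:np} evaluates the criterion in two nonparametric problems and gives their exact constants.

Section~\ref{sec:def} contains the definitions and Section~\ref{sec:main} the results. Section~\ref{sec:disc} discusses their limits. The proofs are in Section~\ref{sec:proofs}, except for one computation in the appendix.

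\section{Basic definitions}\label{sec:def}

\subsection{The model; notation}

The observations $X_1,X_2,\dots$ are i.i.d.\ with law $P_\theta$, $\theta\in\Theta$, and $\PP_\theta$ denotes their joint law. We estimate a point $\psi(\theta)$ of a separable metric space $(\Psi,d)$. The maps $\theta\mapsto P_\theta$ and $\psi$ are measurable. An estimator is a sequence of measurable maps $\hat\psi_n=\hat\psi_n(X_1,\dots,X_n)$. Randomization is allowed: formally, each observation carries an independent uniform variable. We write $\Phi$ for the standard normal distribution function and put $\ell(n)=\log\log\max(n,16)$.

The following assumption serves only to apply the minimax theorem.

\begin{assumption}\label{ass}
The $P_\theta$ are dominated by a $\sigma$-finite measure $\nu$, and every ball in $\Psi$ is totally bounded.
\end{assumption}

The second condition holds for real or vector-valued functionals of any model, and for compact classes of functions.

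\subsection{Time-robust error probabilities and risks}

A \emph{boundary with exponent} $b>0$ is a nonincreasing function $r:\NN\to(0,\infty)$ such that $n^br(n)$ is nondecreasing. Up to constants, this is the doubling condition of \citet{KG}. Indeed, if $f$ is nonincreasing and $f(2n)\ge2^{-b}f(n)$, then $r(n)=\max_{j\le n}(j/n)^bf(j)$ is a boundary and $f\le r\le2^bf$.

Fix a starting time $m\ge1$. The \emph{exit time} of $\hat\psi$ from $r$ is
\[
T_\theta=\inf\{n\ge m:\ d(\hat\psi_n,\psi(\theta))>r(n)\},
\]
and the \emph{minimax exit probability} is
\[
\alpha_m(r)=\inf_{\hat\psi}\sup_\theta\PP_\theta(T_\theta<\infty).
\]
This is the smallest error level of a confidence sequence consisting of balls of radius $r(n)$. For the loss $d^p$, $p>0$, the weakly and strongly adversarial minimax risks are
\[
R^{\rm w}_m(r)=\inf_{\hat\psi}\sup_\theta\sup_{\tau\ge m}\EE_\theta\frac{d(\hat\psi_\tau,\psi(\theta))^p}{r(\tau)^p},
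\qquad
R^{\rm s}_m(r)=\inf_{\hat\psi}\sup_\theta\EE_\theta\sup_{n\ge m}\frac{d(\hat\psi_n,\psi(\theta))^p}{r(n)^p},
\]
where $\tau$ ranges over almost surely finite stopping times. All three quantities are nonincreasing in $m$, and $R^{\rm w}_m\le R^{\rm s}_m$. The rate $r^p$ is \emph{attainable} against an adversary if the corresponding risk with $m=1$ is finite.

\subsection{The Bayes series}

For a prior $W$ on $\Theta$ let
\[
e_W(n,t)=\inf_{\hat\psi_n}\int\PP_\theta\bigl(d(\hat\psi_n,\psi(\theta))>t\bigr)\,W(d\theta).
\]
The \emph{Bayes series} of a boundary $r$ is
\[
S_m(r)=\sup_W\sum_{n\ge m}w_n\,e_W(n,r(n)),\qquad
w_m=1,\quad w_n=\log\frac{r(n-1)}{r(n)}\quad(n>m).
\]
The weights do not change when $r$ is multiplied by a constant. They satisfy
\begin{equation}\label{eq:w}
w_n\le b\log\frac n{n-1}\le\frac{3b}{n+1}\qquad(n>m),
\end{equation}
and they are of order $1/n$ for the usual polynomial rates. Whether $S_m(r)$ is finite does not depend on $m$. We define two critical constants, with $\inf\emptyset=\infty$:
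\[
\underline c=\inf\{c>0:S_1(cr)<\infty\}\ \le\ \bar c=\inf\{c>0:S_m(cr)\to0\text{ as }m\to\infty\}.
\]

\section{Main results}\label{sec:main}

We first compare $\alpha_m$ with $S_m$ and deduce the criterion for rates. We then turn to exponential families, where the factor $1+\eps$ can be avoided, and end with two nonparametric problems.

\subsection{The union bound is always optimal}

\begin{thm}\label{thm:main}
There is a universal constant $C$ such that the following holds for every model, every boundary $r$ with exponent $b$, every $m\ge1$ and every $\eps\in(0,1]$.
\begin{enumerate}[(i)]
\item {\it Lower bound.}
\[
\min\bigl\{1,\,S_m((1+\eps)r)\bigr\}\le C\Bigl(b+\log\frac2\eps\Bigr)\,\alpha_m(r).
\]
If $\alpha_m(r)<1/4$, then the minimum with $1$ can be omitted.
\item {\it Upper bound.} Under Assumption~\ref{ass},
\[
\alpha_m((1+\eps)r)\le\frac3\eps\,S_m(r).
\]
\end{enumerate}
\end{thm}

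The estimator in (ii) is recomputed each time $r$ has shrunk by a fixed factor and is held constant in between. Its exit probability is controlled by a union bound. By (i), no procedure improves on this, except by a factor arbitrarily close to one in the radius and a constant factor in the error level. Finite horizons are included, by taking $r$ eventually constant. For sums of i.i.d.\ variables, series criteria of a similar form are classical \citep{Davis}. Here the criterion covers all estimators at once.

\begin{rem}\label{rem:cs}
Part of the conclusion needs no metric. Let $(C_n)$ be any confidence sequence for $\psi(\theta)$ with error level $\alpha<1/2$. Let $\tilde C_n$ consist of the points that lie in $C_n$ for more than half of the orderings of $X_1,\dots,X_n$. Then \eqref{eq:intro} and Chebyshev's inequality give
\[
\sum_{n\ge1}\frac{\PP_\theta(\psi(\theta)\notin\tilde C_n)}{n+1}\le\frac{2\alpha}{(1/2-\alpha)^2}.
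\]
Majority votes of confidence sets are studied by \citet{GR}. The new point is the summability.
\end{rem}

\subsection{The Bayes series determines the attainable rates}

\begin{thm}\label{thm:risk}
Suppose that Assumption~\ref{ass} holds, and let $r$ be a boundary.
\begin{enumerate}[(i)]
\item If $c>\bar c$, then $\alpha_m(cr)\to0$ as $m\to\infty$. If $\bar c<\infty$ and $c<\underline c$, then $\alpha_m(cr)=1$ for every $m$.
\item Let $d$ be bounded and $p>0$. For either adversary, the rate $r^p$ is attainable if and only if
\begin{equation}\label{eq:crit}
\lim_{c\to\infty}S_1(cr)=0.
\end{equation}
\item Let $d$ be bounded and $p>0$. Then
$\underline c^{\,p}\le\lim_mR^{\rm w}_m(r)\le\lim_mR^{\rm s}_m(r)\le\bar c^{\,p}$.
\end{enumerate}
\end{thm}

Thus time-robustness costs nothing exactly when the standard minimax rate satisfies \eqref{eq:crit}. Otherwise \eqref{eq:crit} lists the rates that remain available. It is essential that the supremum over $W$ stands outside the sum: a price is paid only if one prior is difficult at many sample sizes.

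\begin{rem}\label{rem:pairs}
The fixed-sample minimax error probabilities alone cannot decide the question. Let $P_\theta=N(\theta,1)$ and $\Theta=\bigcup_{j\ge1}\{j,j+t_j\}$, where $(t_j)$ is dense in $(0,1/2)$. For $n>16c^2$, two-point priors and the sample mean show that $\sup_We_W(n,c/\sqrt n)$ lies between $\Phi(-c)$ and $2\Phi(-c)$. The same is true for $\Theta=\RR$, where the iterated logarithm is necessary. Here it is not. If $\theta\in\{j,j+t_j\}$, the point of $\Theta$ nearest to the sample mean has error above $c/\sqrt n$ with probability at most
\[
2e^{-\max(c^2/8,\,n/32)}+2e^{-nt_j^2/8}\,\mathbf 1\{nt_j^2>c^2\}.
\]
The sum of these bounds with weights $1/n$ tends to zero as $c\to\infty$, uniformly in $j$. Hence $\alpha_1(cn^{-1/2})\to0$ as $c\to\infty$.
\end{rem}

\subsection{No estimator beats the integral test}

Consider a minimal $k$-dimensional exponential family with sufficient statistic $t$. Let the natural parameter range over the interior of its domain. We use the mean $\mu=\EE\,t(X)$ as parameter and as target; it ranges over an open set $M^\circ\subset\RR^k$. Let $\Sigma_\mu$ be the covariance matrix of $t(X)$, and put $\|v\|_\mu=(v^T\Sigma_\mu^{-1}v)^{1/2}$. Let $d$ be any metric on $M^\circ$ that agrees locally with the Fisher information, in the sense that
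\begin{equation}\label{eq:metric}
d(\mu+v,\mu+v')=\|v-v'\|_\mu+O(|v|^2+|v'|^2)\qquad(v,v'\to0),
\end{equation}
uniformly for $\mu$ in compact sets. By Taylor expansion, the Hellinger metric $2\|\sqrt{p_\mu}-\sqrt{p_{\mu'}}\|_{L^2}$ has this property. So does the Euclidean metric in the Gaussian location family with unit covariance.

\begin{thm}\label{thm:test}
Let $\varphi:\NN\to[1,\infty)$ be nondecreasing, let $r(n)=\varphi(n)/\sqrt n$, and consider the series
\begin{equation}\label{eq:KE}
\sum_{n\ge1}\frac{\varphi(n)^k}{n}\,e^{-\varphi(n)^2/2}.
\end{equation}
\begin{enumerate}[(i)]
\item {\it Upper bound.} If \eqref{eq:KE} converges, there is an estimator such that for every compact $M\subset M^\circ$
\[
\lim_{m\to\infty}\sup_{\mu\in M}\PP_\mu\bigl(d(\hat\mu_n,\mu)>r(n)\text{ for some }n\ge m\bigr)=0.
\]
\item {\it Lower bound.} If \eqref{eq:KE} diverges, then for every estimator and Lebesgue almost every $\mu\in M^\circ$,
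\[
\PP_\mu\bigl(d(\hat\mu_n,\mu)>r(n)\text{ infinitely often}\bigr)=1.
\]
\end{enumerate}
\end{thm}

The series \eqref{eq:KE} is the Kolmogorov--Erd\H{o}s test for the norm of a $k$-dimensional Brownian motion \citep{Erdos,IM}. Part (i) uses the maximum likelihood estimator on a grid and follows classical lines. The substance is (ii), which says that maximum likelihood cannot be improved at any order of iterated logarithms. For example, if for large $n$
\[
\varphi(n)^2=2\log\log n+(k+2)\log\log\log n+a\log\log\log\log n,
\]
then the boundary is attainable exactly when $a>2$. Taking $\varphi^2=2\ell$ and stopping at the first crossing after time $m$ recovers the lower bound conjectured by \citet{KG}. It holds at almost every parameter, and not only in the worst case.

\subsection{Application: exact constants in nonparametric problems}

We apply the criterion to two standard problems. In both, $\Psi$ is a compact interval containing the range of $\psi$, with the usual distance, and Assumption~\ref{ass} holds.

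\smallskip
\noindent{\bf (a) A H\"older function at a point.}
Each observation is a path $dX(x)=f(x)\,dx+dB(x)$, $x\in[-1,1]$, where $B$ is Brownian motion. We know that $|f|\le1$ and $|f(x)-f(y)|\le L|x-y|^\beta$, where $0<\beta\le1$ and $L>0$. The target is $f(0)$. Put
\[
r(n)=L^{1/(2\beta+1)}\left(\frac{(\beta+1)(2\beta+1)}{2\beta^2}\,\frac{\ell(n)}n\right)^{\beta/(2\beta+1)}.
\]

\noindent{\bf (b) A quadratic functional.}
Each observation is a sequence of independent $N(\theta_i,1)$ variables, $i\ge1$. We know that $\theta_i^2\le i^{-1-2s}$, where $0<s<1/4$. The target is $\sum_i\theta_i^2$. Put
\[
r(n)=\frac{1+2s}{4s}\left(\frac{8(1+4s)}{1+2s}\,\frac{\ell(n)}{n^2}\right)^{2s/(1+4s)}.
\]

\begin{thm}\label{thm:np}
In both problems $\underline c=\bar c=1$. Consequently, for every $p>0$,
\[
\lim_{m\to\infty}R^{\rm w}_m(r)=\lim_{m\to\infty}R^{\rm s}_m(r)=1.
\]
Moreover, $\alpha_m(cr)\to0$ for $c>1$, and $\alpha_m(cr)=1$ for all $m$ when $c<1$.
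\end{thm}

The standard rates are $n^{-\beta/(2\beta+1)}$ and $n^{-4s/(1+4s)}$ \citep{Donoho,Fan}. So time-robustness divides the effective sample size by $\log\log n$ in (a), but only by $\sqrt{\log\log n}$ in (b). The estimators are of the optimal recovery type of \citet{Donoho}. For the lower bounds we place a nearly least favourable pair at each of a lacunary sequence of scales.

\section{Discussion}\label{sec:disc}

We have reduced time-robust estimation to fixed-sample Bayes problems. Evaluating the series may still take work, as in ordinary minimax theory, but it involves no sequential argument.

The results have three limits. First, the factor $1+\eps$ cannot be removed from Theorem~\ref{thm:main}(ii). For a Gaussian mean in a compact interval and $\varphi(n)^2=2\log\log n+2\log\log\log n$ for large $n$, the sample mean gives $S_m(r)\to0$, while $\alpha_m(r)=1$ by Theorem~\ref{thm:test}. Second, Theorem~\ref{thm:risk}(iii) identifies the limiting risk only when $\underline c=\bar c$. This can fail when each parameter is difficult at a single scale, as in Remark~\ref{rem:pairs}. Third, the proofs use the triangle inequality and the freedom to reorder the sample. They do not cover arbitrary losses, dependent data or adaptive designs.

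\section{Proofs}\label{sec:proofs}

\subsection{An energy inequality for stopping times}

Let $X_1,X_2,\dots$ be i.i.d. For a bounded function $g$ of $X_1,\dots,X_n$, let $\EE_ig$ be its expectation over $X_i$ alone, and put
\[
\II(g)=\sum_{i=1}^n\EE(g-\EE_ig)^2.
\]
The inequality of \citet{ES} states that $\Var g\le\II(g)$.

Let $T$ be a stopping time with values in $\NN\cup\{\infty\}$. The event $\{T\le n\}$ depends on the first $n$ observations only. For a permutation $\sigma$ of $\{1,\dots,n\}$, write $\{T^\sigma\le n\}$ for the same event evaluated on $X_{\sigma(1)},\dots,X_{\sigma(n)}$. Define
\begin{equation}\label{eq:U}
U_n=\frac1{n!}\sum_\sigma\mathbf 1\{T^\sigma\le n\},\qquad\text{so that}\quad\EE U_n=\PP(T\le n).
\end{equation}

\begin{lem}\label{lem:energy}
$\displaystyle\sum_{n\ge1}\frac{\II(U_n)}{n+1}\le2\,\PP(T<\infty)$. In particular, \eqref{eq:intro} holds.
\end{lem}

\begin{proof}
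Let $V_n$ be the average of the symmetric function $U_n$ over the $n+1$ subsamples of size $n$ of $X_1,\dots,X_{n+1}$. We compute its second moment as for a $U$-statistic \citep{Hoeffding}. Two different subsamples share $n-1$ observations. The expected product of the two corresponding terms is therefore $\EE(\EE_nU_n)^2=\EE U_n^2-\II(U_n)/n$. Hence
\[
\EE V_n^2=\EE U_n^2-\frac{\II(U_n)}{n+1}.
\]
On the other hand, $V_n$ is the fraction of orderings of $X_1,\dots,X_{n+1}$ on which $T\le n$. So $0\le V_n\le U_{n+1}\le1$ and $\EE(U_{n+1}-V_n)=\PP(T=n+1)$. It follows that $\EE U_{n+1}^2\le\EE V_n^2+2\PP(T=n+1)$, and thus
\[
\frac{\II(U_n)}{n+1}\le\EE U_n^2-\EE U_{n+1}^2+2\PP(T=n+1).
\]
Sum over $n$ and use $\EE U_1^2=\PP(T=1)$.
\end{proof}

For Theorem~\ref{thm:test} we need to know that fluctuations in the tail of a sample average require more energy.

\begin{lem}\label{lem:weight}
Let $|\zeta|\le1$, $\EE\zeta(X_1)=0$ and $Z=n^{-1/2}\sum_{i\le n}\zeta(X_i)$. For every bounded function $g$ of $X_1,\dots,X_n$,
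\[
\EE\bigl[Z^2(g-\EE g)^2\bigr]\le9\,\II(g).
\]
\end{lem}

\begin{proof}
Assume $\EE g=0$, and write $\|\cdot\|$ for the $L^2$ norm. Put $\zeta_i=\zeta(X_i)$ and $Z_i=Z-n^{-1/2}\zeta_i$. Since $Z_i(\EE_ig)^2$ does not depend on $X_i$,
\[
\|Zg\|^2=\frac1n\sum_i\EE[\zeta_i^2g^2]+\frac1{\sqrt n}\sum_i\EE\bigl[\zeta_iZ_i\bigl(g^2-(\EE_ig)^2\bigr)\bigr].
\]
By Jensen's inequality, $\|Z_i\EE_ig\|\le\|Z_ig\|\le\|Zg\|+\|g\|$. By Cauchy--Schwarz, the $i$th term of the last sum is at most $2\|g-\EE_ig\|(\|Zg\|+\|g\|)$. Therefore
\[
\|Zg\|^2\le\|g\|^2+2\sqrt{\II(g)}\,(\|Zg\|+\|g\|)\le3\II(g)+2\sqrt{\II(g)}\,\|Zg\|,
\]
which gives $\|Zg\|\le3\sqrt{\II(g)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Voting among the orderings}

Fix an estimator $\hat\psi$, a starting time $m$ and a positive sequence $r$. For an ordering $\sigma$ of $X_1,\dots,X_n$, let $\hat\psi_j^\sigma$ be the estimate computed from its first $j$ entries. Call $\sigma$ \emph{coherent} if
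\[
d(\hat\psi_i^\sigma,\hat\psi_j^\sigma)\le r(i)+r(j)\qquad\text{for all }m\le i\le j\le n.
\]
This can be checked without knowing $\theta$. An ordering with $T_\theta^\sigma>n$ for some $\theta$ is coherent.

\begin{prop}\label{prop:vote}
Let $r$ be a boundary with exponent $b$, let $K\ge1$, and let $\rho,\eps\in(0,1]$. Let $T_\theta$ be the exit time of an estimator $\hat\psi$ from $r$, and $T'_\theta$ the exit time of an estimator $\check\psi$ from $Kr$. There is an estimator $\tilde\psi$ such that, for every $\theta$ with $\PP_\theta(T_\theta<\infty)\le1-\rho$ and $\PP_\theta(T'_\theta<\infty)\le1/4$,
\[
\sum_{n\ge m}w_n\PP_\theta\bigl(d(\tilde\psi_n,\psi(\theta))>(1+\eps)r(n)\bigr)
\le\frac C{\rho^2}\Bigl(b+\log\frac{2K}\eps\Bigr)\bigl(\PP_\theta(T_\theta<\infty)+\PP_\theta(T'_\theta<\infty)\bigr),
\]
where $C$ is universal.
\end{prop}

\begin{proof}
Call an ordering $\sigma$ of $X_1,\dots,X_n$ \emph{eligible} if it is coherent for $\hat\psi$ and $d(\hat\psi_n^\sigma,\check\psi_n^{\sigma'})\le2Kr(n)$ for more than half of all orderings $\sigma'$. Using fresh randomness, draw $\sigma$ uniformly among the eligible orderings and put $\tilde\psi_n=\hat\psi_n^\sigma$. If there is none, output a fixed point.

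Fix $\theta$ and drop it from the notation. Define $U_n$ and $U'_n$ from $T$ and $T'$ by \eqref{eq:U}, and let
\[
G_n=\{U_n\le1-\rho/2,\ U'_n<1/2\}.
\]
Chebyshev's inequality gives $\PP(G_n^c)\le4\rho^{-2}\Var U_n+16\Var U'_n$. By \eqref{eq:w}, Lemma~\ref{lem:energy} and $\Var U_m\le\PP(T<\infty)$, we have $\sum_nw_n\Var U_n\le(1+6b)\PP(T<\infty)$, and likewise for $U'_n$. So $\sum_nw_n\PP(G_n^c)$ satisfies a bound of the required form.

On $G_n$, more than half of the estimates $\check\psi_n^{\sigma'}$ are within $Kr(n)$ of $\psi$. This has two consequences. Every $\sigma$ with $T^\sigma>n$ is eligible, so a fraction at least $\rho/2$ of the orderings is eligible. And every eligible $\sigma$ has $d(\hat\psi_n^\sigma,\psi)\le3Kr(n)$, because two majorities intersect.

Let $N_n$ be the event that the original ordering of $X_1,\dots,X_n$ is coherent and
\[
(1+\eps)r(n)<d(\hat\psi_n,\psi)\le3Kr(n).
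\]
On $G_n$, the conditional probability that $d(\tilde\psi_n,\psi)>(1+\eps)r(n)$ is at most $2/\rho$ times the fraction of orderings on which $N_n$ occurs. All orderings have the same law, so
\[
\PP\bigl(d(\tilde\psi_n,\psi)>(1+\eps)r(n)\bigr)\le\PP(G_n^c)+\frac2\rho\,\PP(N_n).
\]

It remains to count the events $N_n$ along one path. Suppose that $N_i$ is the first to occur, and that $N_j$ occurs for some $j>i$. Coherence at time $j$ gives
\[
(1+\eps)r(i)<d(\hat\psi_i,\psi)\le r(i)+r(j)+3Kr(j),
\]
so $r(i)/r(j)<4K/\eps$. The weights $w_{i+1},\dots,w_j$ add up to $\log(r(i)/r(j))$, and $w_i\le1+b$. Also, no $N_n$ occurs when $T=\infty$. Hence
\[
\sum_{n\ge m}w_n\mathbf 1_{N_n}\le\Bigl(1+b+\log\frac{4K}\eps\Bigr)\mathbf 1\{T<\infty\}.
\]
Taking expectations completes the proof.
\end{proof}

\subsubsection{Proof of (i)}

Suppose $\alpha_m(r)<1/4$. Take an estimator whose worst-case exit probability is at most $1/4$ and arbitrarily close to $\alpha_m(r)$. Apply Proposition~\ref{prop:vote} with $\check\psi=\hat\psi$, $K=1$ and $\rho=3/4$. Integrating the result against any prior $W$ bounds $\sum_nw_ne_W(n,(1+\eps)r(n))$ as claimed. If $\alpha_m(r)\ge1/4$, the inequality is trivial for $C\ge6$. \qed

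\subsubsection{Proof of (ii)}

Assume $S_m(r)<\infty$, and define $\eta$ by $(1+\eta)^2=1+\eps$. We first find fixed-sample rules that work for all $\theta$ at once, by the standard compactness argument of decision theory \citep{LeCam}.

Let $\Psi_n$ be a maximal $\eta r(n)$-separated subset of $\Psi$. It is countable, and each ball contains finitely many of its points. Let $\mathcal K_n$ be the set of families $\chi=(\chi_a)_{a\in\Psi_n}$ of nonnegative elements of $L^\infty(\nu^n)$ with $\sum_a\chi_a\le1$. This set is convex, and compact in the product of the weak$^*$ topologies. Each $\chi$ defines a rule that outputs $a$ with probability $\chi_a(X_1,\dots,X_n)$, and a fixed point with the remaining probability. The probability that this rule has error above $(1+\eta)r(n)$ is at most
\[
L_n(\chi,\theta)=1-\sum_{a\in\Psi_n:\ d(a,\psi(\theta))\le(1+\eta)r(n)}\EE_\theta\chi_a.
\]
The sum is finite, so $L_n$ is continuous and affine in $\chi$; it is also nonnegative. Rounding an arbitrary estimator to $\Psi_n$ shows that $\inf_\chi\int L_n(\chi,\theta)W(d\theta)\le e_W(n,r(n))$.

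For a continuous biaffine function on a product of compact convex sets, $\min\max=\max\min$ \citep{Sion}. So for each finite $\Theta_0\subset\Theta$ and each $N$ there are $\chi^n\in\mathcal K_n$ with
\[
\sum_{n=m}^Nw_nL_n(\chi^n,\theta)\le S_m(r)\qquad(\theta\in\Theta_0).
\]
These conditions define closed subsets of $\prod_n\mathcal K_n$ with the finite intersection property. Hence one sequence $(\chi^n)$ satisfies $\sum_{n\ge m}w_nL_n(\chi^n,\theta)\le S_m(r)$ for all $\theta$.

Now put $\delta=\log(1+\eta)\in[\eps/3,1]$, and draw $u$ uniformly from $[0,\delta)$, independently of everything else. The \emph{update times} are $m$ and those $n>m$ for which the interval $(-\log r(n-1),-\log r(n)]$ meets $u+\delta\mathbb Z$. Each $n$ is an update time with probability at most $w_n/\delta$. At an update time $n$ apply the rule $\chi^n$. At other times repeat the previous estimate.

If $n'\le n$ is the last update time, then $(-\log r(n'),-\log r(n)]$ contains no grid point, so $r(n')\le(1+\eta)r(n)$. An exit from $(1+\eps)r$ therefore requires an error above $(1+\eta)r(n')$ at some update time $n'$. By the union bound, this has probability at most $S_m(r)/\delta\le3S_m(r)/\eps$. \qed

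\subsection{Proof of Theorem~\ref{thm:risk}}

\subsubsection{Proof of (i)}

The first claim follows from Theorem~\ref{thm:main}(ii). For the second, suppose $\bar c<\infty$ and $\alpha_m(cr)<1$. Some estimator then leaves $cr$ with probability at most $1-\rho$ for all $\theta$, where $\rho>0$. This remains true when $m$ is increased. Choose $K\ge1$ with $Kc>\bar c$. For large $m$, the first claim gives an estimator that leaves $Kcr$ with probability at most $1/4$. Proposition~\ref{prop:vote} now shows that $S_m((1+\eps)cr)<\infty$ for every $\eps\in(0,1]$. Thus $c\ge\underline c$. \qed

\subsubsection{Proof of (ii) and (iii)}

To pass from probabilities to risks we use a standard device: take majorities over blocks, then intersect the resulting confidence sets \citep[compare][]{DLLO}.

\begin{lem}\label{lem:boost}
If $d$ is bounded and $\alpha_m(r)<1/8$ for some $m$, then there is an estimator $\tilde\psi$ for which every moment of $Y=\sup_{n\ge1}d(\tilde\psi_n,\psi(\theta))/r(n)$ is bounded uniformly in $\theta$.
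\end{lem}

\begin{proof}
Take an estimator with exit probability at most $1/8$. For each $j\ge1$, deal the observations in turn into $j$ substreams and run the estimator on each. For $n\ge jm$, let $C_{n,j}$ be the open set of points at distance less than $2r(\lfloor n/j\rfloor)$ from more than half of the $j$ estimates at time $\lfloor n/j\rfloor$. For $n<jm$, let $C_{n,j}=\Psi$. The diameter of $C_{n,j}$ is at most $4(2j)^br(n)$ in the first case, and at most $j^br(n)\operatorname{diam}(\Psi)/r(m)$ in the second.

The probability that at least half of the $j$ substreams ever exit is at most $2^j8^{-j/2}=2^{-j/2}$. So there is a random $J$, with a geometric tail uniformly in $\theta$, such that $\psi(\theta)\in C_{n,j}$ for all $n$ and all $j\ge J$. Let $j_n$ be the least index for which the open set $\bigcap_{j\ge j_n}C_{n,j}$ is nonempty. Let $\tilde\psi_n$ be the first point of a fixed dense sequence that lies in this set. Since $j_n\le J$, both $\tilde\psi_n$ and $\psi(\theta)$ lie in $C_{n,J}$. Hence $Y$ is at most a constant times $J^b$.
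\end{proof}

Suppose an estimator has worst-case weakly adversarial risk at most $R$. Let $T$ be its exit time from $cr$. Using the stopping times $\min(T,N)$ and letting $N\to\infty$ gives
\begin{equation}\label{eq:markov}
\PP_\theta(T<\infty)\le R/c^p.
\end{equation}

If $R^{\rm w}_1(r)<\infty$, then \eqref{eq:markov} and Theorem~\ref{thm:main}(i) give \eqref{eq:crit}. Conversely, \eqref{eq:crit} and Theorem~\ref{thm:main}(ii) give $\alpha_1(cr)<1/8$ for some $c$. Then $R^{\rm s}_1(r)<\infty$ by Lemma~\ref{lem:boost}. This proves (ii).

For the first inequality in (iii), suppose $R^{\rm w}_m(r)<R<c^p$. By \eqref{eq:markov}, Proposition~\ref{prop:vote} applies to the boundary $cr$, with $\check\psi=\hat\psi$, $\rho=1-R/c^p$ and $K=4^{1/p}$. Hence $c\ge\underline c$.

For the last inequality, let $c>\bar c$, so that $\alpha_m(cr)\to0$. Take $\tilde\psi$ and $Y$ from Lemma~\ref{lem:boost}, normalized by $r$. Let $\hat\psi$ leave $cr$ after time $m$ with probability at most $\alpha$. Output $\hat\psi_n$ if $d(\hat\psi_n,\tilde\psi_n)\le(c+K)r(n)$, and $\tilde\psi_n$ otherwise. The error divided by $r(n)$ never exceeds $c+K+Y$. It is at most $c$ for all $n\ge m$, except on an event of probability at most $\alpha+\PP_\theta(Y>K)$. So the strongly adversarial risk at $\theta$ is at most
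\[
c^p+\bigl(\EE_\theta(c+K+Y)^{2p}\bigr)^{1/2}\bigl(\alpha+\PP_\theta(Y>K)\bigr)^{1/2}.
\]
Let $m\to\infty$ and $\alpha\to0$, and then let $K\to\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:test}}

\subsubsection{Preliminaries}

Let $\bar\mu_n=n^{-1}\sum_{i\le n}t(X_i)$. We use the following standard facts \citep{Brown}. The matrix $\Sigma_\mu$ is smooth and positive definite, and the moments of $t(X)$ are locally bounded. When $\bar\mu_n\in M^\circ$, the likelihood is proportional, as a function of $\mu$, to $\exp(-n\KL(P_{\bar\mu_n}\|P_\mu))$. Finally,
\begin{equation}\label{eq:KL}
\KL(P_\mu\|P_{\mu+v})=\tfrac12\|v\|_\mu^2+O(|v|^3)
\end{equation}
locally uniformly in $\mu$.

Write $\varphi=\varphi(n)$ and $q_n=\varphi^{k-2}e^{-\varphi^2/2}$, so that \eqref{eq:KE} equals $\sum_n\varphi^2q_n/n$. The terms with $\varphi>2\sqrt{\ell(n)}$ have a finite sum, since they are $O(\ell(n)^{k/2}/(n\log^2n))$.

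Consider the normalized sum of $n$ centred i.i.d.\ vectors in $\RR^k$ with identity covariance. On convex sets its law differs from the standard normal law by at most $C_kn^{-1/2}$ times the third absolute moment \citep{Bentkus}. A standard normal vector has norm above $x\ge0$ with probability at most $C_k(1+x)^{k-2}e^{-x^2/2}$. If $\varphi\le2\sqrt{\ell(n)}$, then $n^{-1/2}=O(q_n)$. For such $n$ we obtain, uniformly for $\mu$ in compact sets,
\begin{equation}\label{eq:tail}
\PP_\mu\bigl(\sqrt n\,\|\bar\mu_n-\mu\|_\mu>\varphi-1/\varphi\bigr)\le Cq_n.
\end{equation}

\subsubsection{Proof of (i)}

We may replace $\varphi$ by $\min(\varphi,2\sqrt\ell)$, since the series still converges. Convergence forces $\varphi(n)\to\infty$, so $q_n$ is eventually nonincreasing. Put $n_0=1$, $\varphi_j=\varphi(n_j)$ and $n_{j+1}=n_j+\lceil n_j/\varphi_j^2\rceil\le2n_j$. For $n_j\le n<n_{j+1}$ report $\bar\mu_{n_j}$, or a fixed point if $\bar\mu_{n_j}\notin M^\circ$.

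For such $n$ we have $n\le n_j(1+\varphi_j^{-2})$, so $r(n)\ge(\varphi_j-1/(2\varphi_j))/\sqrt{n_j}$. The remainder in \eqref{eq:metric} is $O(\varphi_j^2/n_j)=o(1/(\varphi_j\sqrt{n_j}))$. So by \eqref{eq:tail}, for large $j$, the estimator crosses $r$ in this block with probability at most $Cq_{n_j}$. Also for large $j$,
\[
\sum_{n_{j-1}<n\le n_j}\frac{\varphi(n)^2q_n}n\ge\varphi_{j-1}^2\,q_{n_j}\,\frac{n_j-n_{j-1}}{n_j}\ge\frac{q_{n_j}}2.
\]
Hence $\sum_jq_{n_j}<\infty$, and the union bound gives (i). \qed

\subsubsection{Proof of (ii): localization}

From now on $n$ ranges over the sample sizes with $\varphi(n)\le2\sqrt{\ell(n)}$. Along them $r(n)\to0$, and $\sum_n\varphi^2q_n/n$ still diverges.

Suppose (ii) fails for some estimator. Then there are a starting time $m$ and a number $\rho>0$ such that
\[
A=\{\mu:\ \rho\le\PP_\mu(T_\mu=\infty)\le1.1\rho\}
\]
has positive Lebesgue measure. Let $\mu_0$ be a density point of $A$. Write $U_n(\mu)$ for the average \eqref{eq:U} built from $T_\mu$.

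For a bounded statistic $\tilde t$, the Jacobian of $\mu\mapsto\EE_\mu\tilde t$ is $\operatorname{Cov}_\mu(\tilde t,t)\Sigma_\mu^{-1}$. At $\mu_0$ it is invertible when $\tilde t$ is $t$ truncated coordinatewise at a high level. After rescaling we may assume that $\tilde t$ takes values in $[0,1]^k$. Choose a closed ball $B_0\subset M^\circ$ centred at $\mu_0$ on which $\mu\mapsto\EE_\mu\tilde t$ is bi-Lipschitz and $\KL(P_\mu\|P_{\mu'})\ge c|\mu-\mu'|^2$. Put
\[
Z_n(\mu)=n^{-1/2}\sum_{i\le n}\bigl(\tilde t(X_i)-\EE_\mu\tilde t\bigr).
\]
Lemmas~\ref{lem:energy} and~\ref{lem:weight} give, for every $\mu$,
\begin{equation}\label{eq:budget}
\sum_n\frac1{n+1}\,\EE_\mu\Bigl[\bigl(1+|Z_n(\mu)|^2\bigr)\bigl(U_n(\mu)-\EE_\mu U_n(\mu)\bigr)^2\Bigr]\le2(1+9k).
\end{equation}
We will contradict this bound.

Let $0<\eta\le\rho/10$, to be fixed below. Choose a ball $B\subset B_0$ centred at $\mu_0$ with $|B\setminus A|\le\eta|B|$. Let $\mathbf P$ be the joint law of $\mu$ and the data when $\mu$ is uniform on $B$, and let $\mathbf E$ be its expectation. Constants below depend on $B_0$ and $\tilde t$, but not on $B$ or $\eta$. The meaning of ``large $n$'' may depend on $B$.

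\subsubsection{Proof of (ii): few orderings survive near the truth}

Let $H_n$ be the fraction of orderings $\sigma$ that are coherent and satisfy $d(\hat\mu_n^\sigma,\bar\mu_n)\le5r(n)$. Put $H_n=0$ if $\bar\mu_n\notin M^\circ$. As $\bar\mu_n$ is symmetric, $\EE_\mu H_n$ is the probability that the original ordering has these two properties.

If $T_\mu=j<\infty$ and $n\ge j$, the two properties imply
\[
r(j)<d(\hat\mu_j,\mu)\le r(j)+6r(n)+d(\bar\mu_n,\mu).
\]
Almost surely this is impossible for all large $n$. By Fatou's lemma,
\[
\limsup_n\mathbf EH_n\le\mathbf P(T_\mu=\infty)\le1.1\rho+\eta\le1.2\rho.
\]

Let $G_n$ be the following event, which depends on the data only:
\[
H_n\le1.6\rho,\qquad B\text{ contains the ball of radius }n^{-1/3}\text{ around }\bar\mu_n,\qquad|Z_n(\bar\mu_n)|\le C_0.
\]
The first condition has probability at least $1/4-o(1)$ by Markov's inequality. The second has probability tending to one. When it holds, $|Z_n(\bar\mu_n)|\le|Z_n(\mu)|+C\sqrt n|\bar\mu_n-\mu|$, and both terms on the right have bounded second moments. So for a suitable constant $C_0$ we have $\mathbf P(G_n)\ge1/5$ for large $n$.

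\subsubsection{Proof of (ii): antipodal parameters}

On $G_n$ consider the shell
\[
D_n=\bigl\{\bar\mu_n+v:\ \varphi+1/\varphi\le\sqrt n\,\|v\|_{\bar\mu_n}\le\varphi+2/\varphi\bigr\}.
\]
For large $n$ it lies in $B$, and its volume is at least $cn^{-k/2}\varphi^{k-2}$. The posterior density of $\mu$ is
\[
\frac{\exp(-n\KL(P_{\bar\mu_n}\|P_\mu))}{\int_B\exp(-n\KL(P_{\bar\mu_n}\|P_{\mu'}))\,d\mu'}.
\]
The denominator is at most $Cn^{-k/2}$. Since $(\varphi+2/\varphi)^2\le\varphi^2+8$, it follows from \eqref{eq:KL} that the density is at least $cn^{k/2}e^{-\varphi^2/2}$ on $D_n$.

Take antipodal points $\mu_\pm=\bar\mu_n\pm v$ of $D_n$. By \eqref{eq:metric}, for large $n$,
\[
d(\mu_+,\mu_-)>2r(n),\qquad d(\mu_\pm,\bar\mu_n)\le4r(n).
\]
So no ordering has both $T^\sigma_{\mu_+}>n$ and $T^\sigma_{\mu_-}>n$, and an ordering with either property is counted in $H_n$. Therefore
\[
\bigl(1-U_n(\mu_+)\bigr)+\bigl(1-U_n(\mu_-)\bigr)\le H_n\le1.6\rho.
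\]
Consequently $U_n(\mu)\ge1-0.8\rho$ on at least half of the volume of $D_n$. The event
\[
F_n=G_n\cap\{\mu\in D_n,\ U_n(\mu)\ge1-0.8\rho\}
\]
thus has $\mathbf P(F_n)\ge c_1q_n$ for large $n$.

On $F_n$ we have $\sqrt n\|\bar\mu_n-\mu\|_\mu>\varphi$ for large $n$, because $\Sigma_\mu$ is Lipschitz on $B_0$. So \eqref{eq:tail} gives $\mathbf P(F_n,\ \mu\notin A)\le C_1\eta q_n$. Fix $\eta=\min\{\rho/10,\,c_1/(2C_1)\}$. Then
\[
\mathbf P(F_n,\ \mu\in A)\ge c_1q_n/2.
\]

On this last event $\EE_\mu U_n(\mu)\le1-\rho$, so $U_n(\mu)-\EE_\mu U_n(\mu)\ge0.2\rho$. Moreover,
\[
|Z_n(\mu)|\ge\sqrt n\,|\EE_\mu\tilde t-\EE_{\bar\mu_n}\tilde t|-C_0\ge c\varphi-C_0,
\]
so $1+|Z_n(\mu)|^2\ge c'\varphi^2$. The expectation in \eqref{eq:budget}, averaged over $\mu\in B$, is therefore at least $c''\rho^2\varphi^2q_n$ for large $n$. Since $\sum_n\varphi^2q_n/n=\infty$, this contradicts \eqref{eq:budget}. \qed

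\subsection{Proof of Theorem~\ref{thm:np}}

By Theorem~\ref{thm:risk}, it suffices to show that $\bar c\le1\le\underline c$. We treat problem (a) here and problem (b) in the appendix.

Let $g_h(x)=L(h^\beta-|x|^\beta)_+$. For $h\le1$,
\[
\|g_h\|_2^2=\frac{4\beta^2L^2h^{2\beta+1}}{(\beta+1)(2\beta+1)}.
\]
Define $h_n$ by $Lh_n^\beta=r(n)$. Then $\|g_{h_n}\|_2^2=2\ell(n)/n$ for large $n$.

\subsubsection{Upper bound}

Let $g=g_{h_n}$, and let $\bar X$ be the average of the $n$ paths. Estimate $f(0)$ by $\int g\,d\bar X/\int g$, projected on $\Psi$. Before projection, the absolute bias is at most
\[
\frac{\int g(x)L|x|^\beta dx}{\int g}=r(n)-\frac{\|g\|_2^2}{\int g},
\]
and the noise is Gaussian with standard deviation $\|g\|_2/(\sqrt n\int g)$. For $c>1$, an error above $cr(n)$ thus requires noise above $c\|g\|_2^2/\int g$ in absolute value. This has probability at most $2\exp(-c^2n\|g\|_2^2/2)=2(\log n)^{-c^2}$. By \eqref{eq:w}, $S_m(cr)\to0$.

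\subsubsection{Lower bound}

Fix $c<1$. Choose $\kappa<1$ and $\lambda>1/\kappa$ with $\kappa^{2\beta}(1-\lambda^{-\beta})>c$. Put $\gamma_j=g_{\lambda^{-j}}-g_{\lambda^{-j-1}}$. Let $W$ be the law of
\[
f=\sum_{j\ge j_0}\xi_j\gamma_j,
\]
where the $\xi_j$ are independent uniform signs. The function $\gamma_j$ varies only on $\lambda^{-j-1}\le|x|\le\lambda^{-j}$. So $f$ is a $1$-Lipschitz function of $L|x|^\beta$, and it satisfies the H\"older condition. Also $|f|\le1$ if $j_0$ is large.

The sets $\mathcal N_j=\{n:\kappa^2h_n<\lambda^{-j}\le\kappa h_n\}$ are disjoint. For large $j$ and $n\in\mathcal N_j$,
\[
\gamma_j(0)>cr(n),\qquad n\|\gamma_j\|_2^2\le2\kappa\ell(n).
\]
Reveal all signs except $\xi_j$. The two possible values of $f(0)$ differ by more than $2cr(n)$, so an estimate with error at most $cr(n)$ identifies $\xi_j$. The Bayes error of this Gaussian test is $\Phi(-\sqrt n\|\gamma_j\|_2)$. Hence, for large $j$,
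\[
e_W(n,cr(n))\ge\Phi\bigl(-\sqrt{2\kappa\ell(n)}\bigr)\ge1/\log n.
\]
Finally, $\log n=O(j)$ on $\mathcal N_j$, and $\sum_{n\in\mathcal N_j}w_n\to\beta\log(1/\kappa)>0$. The Bayes series diverges like $\sum_j1/j$, so $\underline c\ge1$. \qed

\section*{Appendix: Remaining proofs}

\noindent{\bf Proof of Theorem~\ref{thm:np}: problem (b)}

Put $v_i=i^{-1-2s}$ and $g_i^N=\frac12\max(i,N)^{-1-2s}$. As $N\to\infty$,
\[
\sum_ig_i^N\sim\frac{1+2s}{4s}N^{-2s},\qquad\|g^N\|_2^2\sim\frac{1+2s}{2(1+4s)}N^{-1-4s}.
\]
Define $N_n$ by $r(n)=\frac{1+2s}{4s}N_n^{-2s}$, and write $g=g^{N_n}$. Then $\sum_ig_i\sim r(n)$ and $\|g\|_2^2\sim4\ell(n)/n^2$. The coordinate averages are sufficient. They have the form $\bar X_i=\theta_i+z_i/\sqrt n$ with independent standard normal $z_i$.

\smallskip
\noindent{\it Upper bound.}
Put $\omega_i=g_i/g_1\in(0,1]$, and use the estimate
\[
\sum_i\bigl[\omega_i(\bar X_i^2-1/n)+(1-\omega_i)v_i/2\bigr],
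\]
projected on $\Psi$. Before projection its error is
\[
\sum_i(1-\omega_i)(v_i/2-\theta_i^2)+\frac1n\sum_i\omega_i(z_i^2-1)+\frac2{\sqrt n}\sum_i\omega_i\theta_iz_i.
\]
Since $g_i=v_i/2$ whenever $\omega_i<1$, the first term is at most $\sum_ig_i-\|g\|_2^2/g_1$ in absolute value.

By \citet[Lemma~1]{LM}, for weights in $[0,1]$ we have $|\sum_i\omega_i(z_i^2-1)|\le2\|\omega\|_2\sqrt x+2x$ except with probability $2e^{-x}$. Take $x=c\ell(n)$ with $c>1$. The second term is then at most $(\sqrt c+o(1))\|g\|_2^2/g_1+o(r(n))$ in absolute value. The first two terms together are at most $(\sqrt c+o(1))r(n)$.

The third term has variance $O(1/n)$, and $nr(n)^2$ grows polynomially because $s<1/4$. So for large $n$ the error exceeds $cr(n)$ with probability at most $3(\log n)^{-c}$, uniformly in $\theta$. Hence $\bar c\le1$.

\smallskip
\noindent{\it Lower bound.}
Fix $c<1$. For $j\ge1$ let $I_j$ be the set of integers in $(\lambda^{2j-1},\lambda^{2j+1}]$, and put $\gamma_i=g_i^{\lambda^{2j}}$ for $i\in I_j$. As $j\to\infty$,
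\[
\frac{\sum_{i\in I_j}\gamma_i}{\sum_ig_i^{\lambda^{2j}}}\longrightarrow1-\frac{2s\lambda^{-1}+\lambda^{-2s}}{1+2s}.
\]
Choose $\kappa<1$ and $\lambda>1/\kappa$ so that $\kappa^{4s}$ times this limit exceeds $c$. Let $W$ be the law of $\theta$ when
\[
\theta_i=\pm(v_i/2+\xi_j\gamma_i)^{1/2}\qquad(i\in I_j)
\]
and the remaining coordinates are zero. Here the $\xi_j$ and the signs $\pm$ are independent and uniform. Since $\gamma_i\le v_i/2$, the prior lives on $\Theta$.

The sets $\mathcal N_j=\{n:\kappa^2\lambda^{2j}<N_n\le\kappa\lambda^{2j}\}$ are disjoint. For large $j$ and $n\in\mathcal N_j$,
\[
\sum_{i\in I_j}\gamma_i>cr(n),\qquad1\lesssim n^2\sum_{i\in I_j}\gamma_i^2\le4\kappa\ell(n).
\]
As in problem (a), $e_W(n,cr(n))$ is at least the Bayes error for testing $\xi_j$ when the other $\xi$'s are known. Only the variables $Y_i=\sqrt n\bar X_i$ with $i\in I_j$ are relevant. Given $\xi_j=\pm1$ they are independent, and their densities with respect to $N(0,1)$ are
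\[
p_a(y)=e^{-a/2}\cosh(\sqrt a\,y),\qquad a=a_i^\pm=n(v_i/2\pm\gamma_i).
\]
The largest of these parameters satisfies $\bar a=O(nN_n^{-1-2s})=O(\ell(n)n^{-1/(1+4s)})$.

We have $\partial_a\log p_a(y)=-\frac12+y\tanh(\sqrt a\,y)/(2\sqrt a)$. Put $\Delta_i=2n\gamma_i\le\bar a$ and $\Lambda_i=\log(p_{a_i^+}/p_{a_i^-})(Y_i)$. Integrating in $a$ gives
\[
|\Lambda_i|\le\Delta_i(1+Y_i^2)/2,\qquad\Lambda_i=\Delta_i\bigl((Y_i^2-1)/2+O(\bar aY_i^4)\bigr).
\]
Under $\xi_j=-1$ it follows, uniformly in $i$, that $\EE\Lambda_i^2\sim\Delta_i^2/2$ and $\EE[|\Lambda_i|^3e^{|\Lambda_i|}]=O(\Delta_i^3)$. Expanding the identity $\EE e^{\Lambda_i}=1$ then gives $\EE\Lambda_i\sim-\Delta_i^2/4$.

Thus the log-likelihood ratio $\Lambda=\sum_{i\in I_j}\Lambda_i$ has variance $\sigma^2\le(8+o(1))\kappa\ell(n)$, which is bounded away from zero, and mean $-(1+o(1))\sigma^2/2$. The Berry--Esseen theorem for independent summands bounds the error of the normal approximation by $C\sigma^{-3}\sum_i\EE|\Lambda_i|^3=O(\bar a)$. Therefore, for large $j$,
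\[
e_W(n,cr(n))\ge\tfrac12\,\PP(\Lambda\ge0\mid\xi_j=-1)\ge\tfrac12\,\Phi\bigl(-(1+o(1))\sqrt{2\kappa\ell(n)}\bigr)-O(\bar a)\ge1/\log n.
\]
Again $\log n=O(j)$ on $\mathcal N_j$, and $\sum_{n\in\mathcal N_j}w_n\to2s\log(1/\kappa)>0$. So the Bayes series diverges and $\underline c\ge1$. \qed

\end{document}
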